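\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[NLS on R with bounded initial data]{Nonlinear Schr\"odinger equations on R with bounded initial data: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodson, Soffer and Spencer proved that the Schr\"odinger equation with a regularized cubic nonlinearity has a global solution for all data with four bounded derivatives, and that the solution grows at most like $t^{8/3}$. We give a short, self-contained proof, which lowers the bound to $t^2$. It uses one identity for the linear flow and one differential inequality for a weighted energy. The same identity gives their local existence theorem for real analytic data by a plain contraction argument.
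\end{abstract}
\maketitle

\section{Introduction}
This note concerns Schr\"odinger equations on the line whose initial data are bounded but need not decay. A typical example is $\cos x+\cos(\sqrt2 x)$. For such data the mass and the energy are infinite, so their conservation does not directly control the solution. We consider the cubic equation
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}=|\psi|^2\psi,\qquad \psi(0,x)=\psi_0(x),
\end{equation}
and, above all, its regularization
\begin{equation}\label{reg}
iu_t+u_{xx}=\N(u)=\phi*\big(|\phi*u|^2(\phi*u)\big),\qquad u(0,x)=u_0(x),
\end{equation}
where $\phi$ is a real, even Schwartz function.\medskip

Oh \cite{Oh} solved \eqref{nls} for a short time for a class of almost periodic data. Dodson, Soffer and Spencer \cite{DSS} treated real analytic data by a Newton scheme, and later obtained global solutions for smooth data in $L^p$, $2<p<\infty$ \cite{DSS2}. Local existence also holds in the modulation space $M^{\infty,1}$, which contains all functions with two bounded derivatives \cite{BO,K1}. Recently Klaus \cite{K2} proved global well-posedness of \eqref{nls} in this space, and Kotani, Wang, Xu and Zhang \cite{KWXZ} did so for smoother data and both signs of the nonlinearity. These last two works rely on the complete integrability of \eqref{nls}, and they do not treat \eqref{reg}.\medskip

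The global theorem for \eqref{reg} is Theorem 2 of \cite{DSS}, and we know of no proof other than the original one. It states that if $u_0$ has four bounded derivatives, then the solution exists for all time, and for large $t$ the local energy
\begin{equation}\label{locE}
\int\chi\Big(\frac{x-x_0}{R}\Big)^2\Big[\frac12|u_x|^2+\frac12|u|^2+\frac14|\phi*u|^4\Big]dx
\end{equation}
with $R=t^8$ is $O(t^8)$, while $|u(t,x)|\lesssim t^{8/3}$. Here $\chi$ is a smooth cutoff supported in $[-2,2]$. We prove that \eqref{locE} is $O(R)$ for every $R\ge C(1+|t|)^4$, and that $|u(t,x)|\lesssim(1+|t|)^2$. This is Theorem \ref{global} in Section 3.\medskip

The overall plan is that of \cite{DSS}. One localizes the energy at a scale $R$, takes the supremum over the center, controls $u_{xx}$ by Duhamel's formula, and chooses $R$ large in terms of $t$. In \cite{DSS} the derivative of the energy is split into six terms, which are estimated with oscillatory integrals, Strichartz estimates and decompositions into near and far regions. Two changes remove these steps.

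The first is to localize with the complex weight $(1+ix/R)^{-1}$. Its reciprocal is linear in $x$, so it can be moved through the linear flow by an exact formula. The only linear estimate we need then follows from unitarity on $L^2$. The second is to use phase invariance, which lets us replace $u_t$ by $u_t-iu$ when we differentiate the energy. The mass then needs no separate treatment. Just two terms remain, and both are estimated by the Cauchy--Schwarz inequality against the same function.\medskip

In Section 4 we show that the linear estimate also gives the other continuum result of \cite{DSS}, local well-posedness of \eqref{nls} for analytic data, with no Newton scheme.\medskip

\noindent\textbf{Remark:} The tools are classical. The operator $x+2it\partial_x$ is standard in scattering theory \cite{GV}; see \cite{CN} for weighted estimates on the linear flow. Weighted energies with a scale adapted to the time were used for the Navier--Stokes equations by Zelik \cite{Z} and Gallay \cite{G}. The shrinking strip in Section 4 is the usual device in Cauchy--Kovalevskaya arguments, as in \cite{N}. No result from these papers, or from \cite{DSS}, is used in the proofs.

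\section{Linear time evolution on $\R$}
Let $e^{it\Delta}$ be the Fourier multiplier $e^{-it\xi^2}$, acting on tempered distributions. It commutes with $\partial_x$ and is a strongly continuous unitary group on each $H^k$. We write $C_b^k$ for the functions whose derivatives up to order $k$ are bounded and continuous, and $\|\cdot\|_{C^k}$ for the norm.

For $R\ge1$ and $a\in\R$ put
\begin{equation}
\rho_a(x)=\frac1{1+i(x-a)/R},\qquad w_a=|\rho_a|^2,\qquad \|f\|_R=\sup_a\|\rho_af\|_{L^2}.
\end{equation}
We have
\begin{equation}\label{weight}
\int w_a=\pi R,\qquad|\rho_a'|\le\frac{|\rho_a|}R,\qquad|w_a'|\le\frac{w_a}R,\qquad w_a(y)\le(1+|x-y|)^2w_a(x).
\end{equation}
The last bound is the triangle inequality for $1/\rho_a$.

\begin{proposition}\label{lin}
For $R\ge1$ and $t\in\R$,
\begin{equation}\label{emb}
\|f\|_R\le\sqrt{\pi R}\,\|f\|_{L^\infty},\qquad\|f\|_{L^\infty}\le\|f\|_R+\|f'\|_R,
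\end{equation}
\begin{equation}\label{flow}
\|e^{it\Delta}f\|_R\le\|f\|_R+\frac{2|t|}R\big(\|f\|_R+\|f'\|_R\big).
\end{equation}
\end{proposition}

\noindent\emph{Proof:} The first inequality follows from $\int w_a=\pi R$. Let $g=\rho_af$, so that $\|g\|_{L^2}\le\|f\|_R$ and $\|g'\|_{L^2}\le\|f\|_R+\|f'\|_R$. The second inequality follows from $|f(a)|^2=|g(a)|^2\le\|g\|_{L^2}\|g'\|_{L^2}$.

Taking Fourier transforms shows that $e^{it\Delta}(xg)=(x+2it\partial_x)e^{it\Delta}g$. Since $f=(1+i(x-a)/R)g$, this gives
\begin{equation}\label{id}
\rho_a\,e^{it\Delta}f=e^{it\Delta}g-\frac{2t}R\,\rho_a\,e^{it\Delta}g'.
\end{equation}
Take $L^2$ norms and use $|\rho_a|\le1$. $\Box$\medskip

Applying the proposition with $R=1$ to $f$ and $f'$ gives
\begin{equation}\label{sup}
\|e^{it\Delta}f\|_{L^\infty}\lesssim(1+|t|)\|f\|_{C^2}.
\end{equation}
Also, \eqref{id} shows that
\begin{equation}\label{cont}
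(t,\rho_af)\mapsto\rho_ae^{it\Delta}f\quad\text{is continuous from }\R\times H^{k+1}\text{ to }H^k.
\end{equation}

\section{Regularized nonlinearity}
By a solution of \eqref{reg} we mean a continuous function $u$, bounded on $I\times\R$ for each compact time interval $I$, such that
\begin{equation}\label{duh}
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}\N(u(s))\,ds.
\end{equation}
Since $\overline{u(-t,x)}$ solves the same equation, it is enough to consider $t\ge0$.

\subsection{Local well-posedness}
\begin{theorem}\label{local}
For $u_0\in C_b^2$ there is a unique solution of \eqref{reg} on a maximal interval $[0,T^*)$. If $u_0\in C_b^4$, then $u_t$, $u_x$ and $u_{xx}$ are continuous and bounded for $t$ in compact intervals, and $\rho_au\in C_tH^3\cap C_t^1H^1$. In this case $T^*<\infty$ only if $u$ is unbounded on $[0,T^*)\times\R$.
\end{theorem}

\noindent\emph{Proof:} All derivatives of $\N(u)$ may be placed on the outer factor $\phi$. Hence for each $k$,
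\begin{equation}\label{smooth}
\|\N(u)-\N(\tilde u)\|_{C^k}\lesssim_{k,\phi}\big(\|u\|_{L^\infty}^2+\|\tilde u\|_{L^\infty}^2\big)\|u-\tilde u\|_{L^\infty}.
\end{equation}
If $u$ is bounded and continuous, then $s\mapsto\rho_a\N(u(s))$ is continuous in every $H^k$ by dominated convergence. By \eqref{cont}, the right side of \eqref{duh} is then well defined and continuous in $(t,x)$. By \eqref{sup} and \eqref{smooth}, it is a contraction on a ball of bounded continuous functions on $[0,T]\times\R$, where $T>0$ depends only on $\phi$ and an upper bound for $\|u_0\|_{C^2}$. The same estimates and Gronwall's inequality give uniqueness.

Now let $u_0\in C_b^4$. Then $\rho_au_0\in H^4$, so \eqref{cont} and \eqref{duh} give $\rho_au\in C_tH^3$. The equation then gives $\rho_au\in C_t^1H^1$. Differentiating \eqref{duh} in $x$ and using \eqref{sup} and \eqref{smooth},
\[
\|u(t)\|_{C^2}\lesssim_\phi(1+t)\Big(\|u_0\|_{C^4}+t\sup_{s\le t}\|u(s)\|_{L^\infty}^3\Big).
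\]
This bounds $u_x$ and $u_{xx}$, and hence $u_t$. If $T^*<\infty$ and $u$ is bounded, it also shows that the solution can be restarted from any $t<T^*$ for a fixed length of time, contradicting maximality. $\Box$

\subsection{Global well-posedness}
Write $v=\phi*u$ and $F=|v|^2v$, so that $\N(u)=\phi*F$. Define the weighted energy
\begin{equation}\label{E}
E_a(t)=\int w_a\Big[\frac12|u_x|^2+\frac12|u|^2+\frac14|v|^4\Big]dx.
\end{equation}

\begin{theorem}\label{global}
Let $u_0\in C_b^4$. Then \eqref{reg} has a unique global solution. There is a constant $C$, depending only on $\phi$ and $\|u_0\|_{C^4}$, such that for all $t\in\R$,
\begin{equation}
\sup_aE_a(t)\le CR\quad\text{whenever }R\ge C(1+|t|)^4,\qquad\text{and}\qquad|u(t,x)|\le C(1+|t|)^2.
\end{equation}
In particular, for large $t$ the local energy \eqref{locE} with $R=t^8$ is $O(t^8)$ uniformly in $x_0$, and $|u(t,x)|\lesssim t^{8/3}$.
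\end{theorem}

\noindent\emph{Proof:} Implicit constants depend only on $\phi$ and $\|u_0\|_{C^4}$, and never on $R$, $a$ or $t$. For $0\le t<T^*$ with $t\le R$, let
\[
\Lambda(t)=R+\sup_{0\le s\le t}\,\sup_aE_a(s).
\]
This is finite by Theorem \ref{local}. It is nondecreasing, $\Lambda\ge1$, and $\Lambda(0)\lesssim R$. Moreover
\begin{equation}\label{H1}
\|u\|_R+\|u_x\|_R\lesssim\Lambda^{1/2}.
\end{equation}

\noindent\textbf{The energy identity:} Let $\langle\alpha,\beta\rangle=\operatorname{Re}(\alpha\bar\beta)$ and $w=w_a$. With $z=u_t$ we have
\[
\frac{dE_a}{dt}=\int w\big[\langle u_x,z_x\rangle+\langle u,z\rangle+\langle F,\phi*z\rangle\big]dx.
\]
The bracket vanishes identically when $z=iu$. We may therefore take instead
\[
z=u_t-iu=-ih,\qquad\text{where}\quad h=-u_{xx}+u+\phi*F.
\]
Integrate by parts in the first term, and move the even kernel $\phi$ across in the third. The regularity in Theorem \ref{local} justifies these steps. Since $\langle h,z\rangle=0$, we obtain
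\begin{equation}\label{dE}
\frac{dE_a}{dt}=\int\langle-(wu_x)_x+wu+\phi*(wF),z\rangle\,dx=\int\langle-w'u_x+K,z\rangle\,dx,
\end{equation}
where
\[
K(x)=\phi*(wF)-w\,(\phi*F)=\int\phi(x-y)\big[w(y)-w(x)\big]F(y)\,dy.
\]

\noindent\textbf{The nonlinear terms:} All of them are dominated by a power of the single function
\[
G=\kappa*|v|^4,\qquad\kappa(x)=(1+|x|)^{-4}.
\]
Indeed, $\int\kappa\le1$, so $\kappa*|F|\le G^{3/4}$ by H\"older's inequality. By \eqref{weight} and the mean value theorem, $|w(y)-w(x)|\le R^{-1}(1+|x-y|)^3w(x)$. As $\phi$ is a Schwartz function, it follows that
\begin{equation}\label{dom}
|K|\lesssim\frac wR\,G^{3/4},\qquad|\partial_x^j\N(u)|\lesssim G^{3/4}\quad(0\le j\le3).
\end{equation}
Since $\kappa(x-y)\le w_x(y)$, we have $G(x)\le4E_x\le4\Lambda$ at every point $x$. By \eqref{weight}, $\kappa*w_a\le2w_a$, so $\int w_aG\le8\Lambda$. Hence $\int w_aG^{3/2}\le16\Lambda^{3/2}$, that is,
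\begin{equation}\label{G}
\|G^{3/4}\|_R\le4\Lambda^{3/4}.
\end{equation}

\noindent\textbf{The second derivative:} Differentiate \eqref{duh} twice in $x$. Since $t\le R$, Proposition \ref{lin} together with \eqref{dom} and \eqref{G} gives
\[
\|u_{xx}(t)\|_R\lesssim\sum_{j=2,3}\Big(\|\partial_x^ju_0\|_R+\int_0^t\|\partial_x^j\N(u(s))\|_R\,ds\Big)\lesssim R^{1/2}+t\Lambda(t)^{3/4}.
\]
Adding the bounds for $u$ and $\N(u)$, we get
\begin{equation}\label{z}
\|z\|_R=\|h\|_R\lesssim(1+t)\Lambda^{3/4}.
\end{equation}

\noindent\textbf{Conclusion:} Apply the Cauchy--Schwarz inequality to \eqref{dE}, using $|w'|\le w/R$ and \eqref{dom}. By \eqref{H1}, \eqref{G} and \eqref{z},
\[
\Big|\frac{dE_a}{dt}\Big|\lesssim\frac1R\big(\|u_x\|_R+\|G^{3/4}\|_R\big)\|z\|_R\lesssim\frac{1+t}R\,\Lambda^{3/2}.
\]
Integrating in time and taking suprema, we find $C_0\ge1$, independent of $R$, such that
\[
\Lambda(t)\le Y(t):=C_0R+\frac{C_0}R\int_0^t(1+s)\Lambda(s)^{3/2}\,ds.
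\]
Thus $Y'\le C_0R^{-1}(1+t)Y^{3/2}$ almost everywhere, and so
\[
Y(t)^{-1/2}\ge(C_0R)^{-1/2}-\frac{C_0(1+t)^2}{4R}.
\]
Now fix $t<T^*$ and take any $R\ge C_0^3(1+t)^4$. Then $t\le R$, and the right side is at least $\frac12(C_0R)^{-1/2}$. Therefore $\Lambda(t)\le4C_0R$.

Choosing $R=C_0^3(1+t)^4$, we conclude from \eqref{emb} and \eqref{H1} that
\[
\|u(t)\|_{L^\infty}\lesssim\Lambda(t)^{1/2}\lesssim(1+t)^2.
\]
By Theorem \ref{local}, $T^*=\infty$. The last assertion follows because $\chi((x-x_0)/R)^2\le5\|\chi\|_{L^\infty}^2w_{x_0}(x)$, and $t^8\ge C(1+t)^4$ for large $t$. $\Box$\medskip

\noindent\textbf{Remark:} In \cite{DSS} the exponent $8/3$ is drawn from the inequality $\|u\|_{L^\infty}^3\lesssim\|u_x\|_{L^2}\|u\|_{L^4}^2$, although the quartic term of the energy involves $\phi*u$ rather than $u$. Our smaller window makes that step unnecessary, since the quadratic terms alone give the bound $t^2$.

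\section{Real analytic local well-posedness}
Theorem 3 of \cite{DSS} concerns \eqref{nls} with data analytic in the strip $|\operatorname{Im}\zeta|<3$. The norms used there require the data to be bounded in a strip. The existence of a bounded local solution is also a consequence of the $M^{\infty,1}$ theory \cite{BO,K1}. Here is a direct proof, which keeps track of analyticity. The point is that the derivative lost in \eqref{flow} comes with a factor $|t|$, and so is paid for by narrowing the strip at a constant rate.

\begin{theorem}\label{analytic}
Let $0<r<r_0$, and let $\psi_0$ be holomorphic and bounded by $M$ in $|\operatorname{Im}\zeta|<r_0$. There is $T=T(r,r_0,M)\in(0,r/4]$ such that \eqref{nls} has a solution on $[-T,T]$ for which $\psi(t)$ is holomorphic in $|\operatorname{Im}\zeta|<r-2|t|$ and bounded there uniformly in $t$. The map $\psi_0\mapsto\psi$ is Lipschitz for the supremum norms over these strips. The solution is unique among continuous solutions with a uniformly bounded holomorphic extension to some strip.
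\end{theorem}

\noindent\emph{Proof:} Take $R=1$ and set
\[
\|f\|_*=\|f\|_R+\|f'\|_R,\qquad\|f\|_{A_r}=\sum_{n\ge0}\frac{r^n}{n!}\|f^{(n)}\|_*.
\]
By \eqref{emb}, Taylor's formula and Cauchy's estimates,
\begin{equation}\label{strips}
\sup_{|\operatorname{Im}\zeta|<r}|f|\le\|f\|_{A_r}\lesssim_{r,r_0}\sup_{|\operatorname{Im}\zeta|<r_0}|f|.
\end{equation}
Also by \eqref{emb}, $\|fg\|_*\le2\|f\|_*\|g\|_*$. Leibniz's rule then gives $\|fg\|_{A_r}\le2\|f\|_{A_r}\|g\|_{A_r}$. Clearly $\|\bar f\|_{A_r}=\|f\|_{A_r}$.

For $|t|\le1/2$, \eqref{flow} gives $\|e^{it\Delta}f\|_*\le2(\|f\|_*+2|t|\|f'\|_*)$. Apply this to each $f^{(n)}$ and sum:
\begin{equation}\label{shrink}
\|e^{it\Delta}f\|_{A_r}\le2\sum_{n\ge0}\frac{r^n+2|t|\,nr^{n-1}}{n!}\|f^{(n)}\|_*\le2\|f\|_{A_{r+2|t|}}.
\end{equation}

For $T\le\min(1/2,r/4)$, let $X$ be the Banach space of continuous functions on $[-T,T]\times\R$ with
\[
\|\psi\|_X=\sup_{|t|\le T}\|\psi(t)\|_{A_{r-2|t|}}<\infty.
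\]
Every $x$-derivative of an element of $X$ is bounded, and hence, by interpolation, continuous in $(t,x)$. So, as in Theorem \ref{local},
\[
\Phi(\psi_0,\psi)(t)=e^{it\Delta}\psi_0-i\int_0^te^{i(t-s)\Delta}(|\psi|^2\psi)(s)\,ds
\]
is well defined and continuous. For $s$ between $0$ and $t$ we have $(r-2|t|)+2|t-s|=r-2|s|$. Thus, if $\|\psi\|_X,\|\tilde\psi\|_X\le B$, then \eqref{shrink} and the product estimate give
\begin{equation}\label{contr}
\|\Phi(\psi_0,\psi)-\Phi(\tilde\psi_0,\tilde\psi)\|_X\le2\|\psi_0-\tilde\psi_0\|_{A_r}+24TB^2\|\psi-\tilde\psi\|_X.
\end{equation}
By \eqref{strips} we can choose $B=B(r,r_0,M)\ge4\|\psi_0\|_{A_r}$. Choose $T$ so that also $48TB^2\le1$. Then $\Phi(\psi_0,\cdot)$ maps the ball of radius $B$ into itself and is a contraction. Its fixed point is the required solution. Lipschitz dependence follows from \eqref{contr} and \eqref{strips}. Uniqueness follows from \eqref{contr}, applied on successive short intervals with a smaller $r$ and a larger $B$. $\Box$

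\end{document}
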